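\documentclass[12pt,letterpaper]{article}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage[text={6.5in, 9in}, centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Global regularity for supercritical equations of Kuramoto-Sivashinsky type in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove two results for periodic solutions of a Kuramoto-Sivashinsky type equation with dissipation of order $2m$ and nonlinearity $|\partial_xh|^p$, whose energy is supercritical when $p>4m-1$. The first is global regularity for data of any size in a range of supercritical exponents that depends only on $m$. The second is a scale invariant a priori bound, valid for every supercritical exponent, with a constant that does not depend on the data.
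\end{abstract}

\section{Introduction}

The generalized Kuramoto-Sivashinsky equation for the height $h$ of a one dimensional front is
\[
\tag{gKS}
\partial_th+F(\partial_xh)+(-1)^m\partial_x^{2m}h+\kappa\,\partial_x^2h=0
\quad\mbox{in }\R\times(0,T),\qquad F(u)=\frac{|u|^p}{p},
\]
where $m\geq2$ is an integer, $p>1$ and $|\kappa|\leq1$. We take $h$ periodic in $x$, with arbitrary period, and write $u=\partial_xh$. The choice $m=p=2$, $\kappa=1$ gives the classical Kuramoto-Sivashinsky equation. When $\kappa=0$, the slope $u$ solves a scalar conservation law with hyperviscosity, as in \cite{Tadmor}.

Since $m\geq2$ there is no maximum principle, and the regularity theory has rested on the energy inequality
\begin{equation}\label{energy}
\|u(t)\|_{L^2}\leq e^{t}\|u(0)\|_{L^2},
\end{equation}
where the norms are taken over one period. The natural scaling of (gKS) is
\[
h(x,t)\mapsto r^{-\gamma}h(rx,r^{2m}t),\qquad \gamma=\frac{p-2m}{p-1}.
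\]
It multiplies $\kappa$ by $r^{2m-2}$ and the energy $\int u^2$ by $r^{1-2\gamma}$. The energy is therefore critical at
\[
p_c=4m-1,
\]
which equals $7$ for the fourth order equation. Galaktionov, Mitidieri and Pohozaev \cite{GMP} proved global regularity for equations of this type when $p<p_c$, and the case $p=p_c$ follows from a standard Gronwall argument. Bellout, Benachour and Titi \cite{BBT} found blow-up for $m=2$ and $p>2$, but on bounded domains and by means of the boundary conditions. For periodic solutions and $p>p_c$ the regularity problem is open, and we know of no result for large data.

From now on $p\geq p_c$, so that $F\in C^{4m-2}$ and $1/2\leq\gamma<1$. By a solution on a time interval $I$ we mean a periodic solution with $u\in C(I;H^{2m+1})$. Smooth periodic data generate a unique solution on a maximal interval $[0,T)$, and $u$ is unbounded if $T<\infty$. Our first theorem shows that $p_c$ is not the threshold for blow-up.

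\medskip

\begin{theorem}\label{thm:global}
For every $m\geq2$ there is a number $p_*>4m-1$, depending only on $m$, with the following property. If $4m-1\leq p<p_*$ and $|\kappa|\leq1$, then the solution of {\rm (gKS)} with any smooth periodic initial data exists for all time.
\end{theorem}

The main feature is that $p_*$ is the same for all data. This distinguishes the theorem from perturbative results such as that of Colombo and Haffter \cite{CoHa} for the hyperdissipative Navier-Stokes equations, where the admissible distance from criticality depends on the size of the data. The gain is also a power, as opposed to the logarithm in \cite{Tao}. Theorem \ref{thm:global} does not cover the whole supercritical range: $p_*$ comes from a compactness argument and is not explicit, and we do not know whether solutions blow up when $p$ is large.

\bigskip

The second result holds for all supercritical exponents. For second order Hamilton-Jacobi equations with $p>2$, it is known that the nonlinearity itself produces H\"older continuity. Capuzzo Dolcetta, Leoni and Porretta \cite{CLP} obtained the scaling exponent $(p-2)/(p-1)$ for stationary problems, and Cardaliaguet and Silvestre \cite{CaSi} obtained a positive exponent for evolution problems. Those proofs use the comparison principle. We reach the scaling exponent for (gKS) without it.

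\medskip

\begin{theorem}\label{thm:critical}
Fix $m\geq2$ and $P\geq p_c$. There is a constant $C_0=C_0(m,P)$ such that the following holds for $p_c\leq p\leq P$ and $|\kappa|\leq1$. If $h$ solves {\rm (gKS)} on $[0,T)$ with $T<\infty$, then there is $r_0>0$, depending on the solution, such that
\begin{equation}\label{critical}
|h(x+r,t)-h(x,t)|\leq C_0\,r^{\gamma}
\qquad\mbox{and}\qquad
\int_{x-r}^{x+r}u(y,t)^2\,dy\leq C_0\,r^{2\gamma-1}
\end{equation}
for all $x\in\R$, $t\in[0,T)$ and $0<r\leq r_0$.
\end{theorem}

Both bounds in \eqref{critical} are scale invariant, whereas \eqref{energy} gives only the H\"older exponent $1/2$. In this sense any singularity is of Type I, with a universal constant. The reason is that a solution which is much larger than \eqref{critical} allows at some scale behaves there like a viscosity solution of $\partial_th+F(\partial_xh)=0$, and such solutions are Lipschitz.

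To make this precise we weight the energy by a decreasing function of $h$. The idea of testing the energy inequality with a function of the potential is due to De Lellis, Otto and Westdickenberg \cite{DOW}; see \cite{LaOt} for a quantitative version. Giacomelli and Otto \cite{GiOt} brought the result of \cite{DOW} to the Kuramoto-Sivashinsky equation, and Hopf-Lax comparison has recently been applied to that equation in \cite{Poly}. In our setting $p>2m$, so the coercive term created by the weight dominates every commutator between the weight and the dissipation, whatever the size of $u$. We propagate the resulting improvement across scales with a modulus of continuity, in the manner of Kiselev, Nazarov and Volberg \cite{KNV}.

\section{Technical lemmas}

Fix $m\geq2$ and $P\geq p_c$, and let $p_c\leq p\leq P$ and $|\kappa|\leq1$. Constants may depend on $m$ and $P$, and any further dependence is indicated. Note that $p\geq2m+2$. Let $\A=(-1)^m\partial_x^{2m}+\kappa\partial_x^2$. We work with the equations
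\begin{equation}\label{eq:nu}
\partial_th+F(\partial_xh)+\nu\A h=0,\qquad 0<\nu\leq1.
\end{equation}
If $h$ solves (gKS), $0<r\leq1$ and $H\geq r^\gamma$, then
\begin{equation}\label{rescale}
\tilde h(x,t)=H^{-1}h(x_0+rx,\,t_0+\nu r^{2m}t),\qquad \nu=(r^\gamma/H)^{p-1},
\end{equation}
solves \eqref{eq:nu} with $\kappa$ replaced by $\kappa r^{2m-2}$.

Suppose that $w:\R\to\R$ satisfies $w\geq c|x|-C$ for some $c,C>0$, and that $q=\partial_xw$ belongs to $W^{2m,\infty}(\R)$. For $\lambda\geq1$ let
\[
\rho=e^{-\lambda w},\qquad N=\int_\R\rho\,dx,\qquad \av{f}=\frac1N\int_\R f\rho\,dx,\qquad \D=\av{|\partial_x^mq|^2}.
\]
Integration by parts takes the form $\av{\partial_xf}=\lambda\av{qf}$. The first lemma controls the interaction of $\A$ with the weight.

\medskip

\begin{lemma}\label{lem:commutator}
For every $\eta>0$ there is a constant $C_{\eta,\lambda}$ such that
\[
\Big|\av{q\,\A q-\tfrac\lambda2q^2\A w}-\D\Big|+\big(1+\av{q^2}\big)\big|\av{\A w}\big|
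\leq\eta\,\D+C_{\eta,\lambda}\av{1+|q|^{2m+2}}.
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\lambda$. For $0\leq j\leq m$ let
\[
a_j=\frac{2m+2}{j+1}\geq2,\qquad b_j=\av{|\partial_x^jq|^{a_j}}^{1/(2m+2)},\qquad b=\max_{j<m}b_j,
\]
so that $\D=b_m^{2m+2}$. Give the monomial $\prod_i\partial_x^{j_i}q$ the degree $\sum_i(j_i+1)$. If all $j_i\leq m$ and the degree is at most $2m+2$, then H\"older's inequality gives
\begin{equation}\label{monomial}
\Big\langle\prod_i|\partial_x^{j_i}q|\Big\rangle\leq\prod_ib_{j_i}^{\,j_i+1}.
\end{equation}

For $1\leq j\leq m-1$, one integration by parts gives
\[
b_j^{2m+2}\leq C\Big\langle|\partial_x^{j-1}q|\,|\partial_x^jq|^{a_j-2}\big(|\partial_x^{j+1}q|+|q|\,|\partial_x^jq|\big)\Big\rangle.
\]
By H\"older's inequality, $b_j^{2j+2}\leq Cb_{j-1}^{\,j}\big(b_{j+1}^{\,j+2}+b_0b_j^{\,j+1}\big)$. Hence $b_j\leq\eta b_{j+1}+C_\eta(b_{j-1}+b_0)$ for every $\eta>0$. Induction on $j$ removes $b_{j-1}$ from the right hand side, and we obtain
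\begin{equation}\label{interp}
b\leq\eta\,b_m+C_\eta b_0\qquad\mbox{for every }\eta>0.
\end{equation}

The function $\rho^{-1}\partial_x^k\rho$ is a linear combination of monomials of degree $k$ which contain only derivatives of order less than $k$. Integrating by parts, we have
\begin{align*}
(-1)^m\int\rho\,q\,\partial_x^{2m}q&=\int\partial_x^m(\rho q)\,\partial_x^mq,\\
(-1)^m\int\rho\,q^2\partial_x^{2m}w&=-\int\partial_x^{m-1}(\rho q^2)\,\partial_x^mq,\\
(-1)^m\int\rho\,\partial_x^{2m}w&=\int\partial_x^m\rho\;\partial_x^{m-1}q.
\end{align*}
Divide by $N$ and apply \eqref{monomial}. The first expression differs from $\D$ by at most $Cb^{m+1}b_m^{m+1}$, the second is at most $Cb^{m+1}b_m^{m+1}$ in absolute value, and the third is at most $Cb^{2m}$. The terms containing $\kappa$ are estimated directly by \eqref{monomial}. Thus the left hand side in the lemma is bounded by
\[
Cb^{m+1}b_m^{m+1}+C(b+b_m)^4+C(1+b_0^2)(b^{2m}+b^2).
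\]
Since $4<2m+2$, the lemma follows from \eqref{interp} and Young's inequality.
\end{proof}

\begin{definition}
A function $\psi(x,t)$, smooth in $x$ and $C^1$ in $t$, is a \emph{barrier with constant $B$} if $\psi\leq C-c|x|$ for some $c,C>0$ and
\[
|\partial_x^{j+1}\psi|+|\partial_x^j\partial_t\psi|\leq B\qquad(0\leq j\leq2m).
\]
Its \emph{defect} is $e=-\partial_t\psi-F(\partial_x\psi)$.
\end{definition}

Given a solution $h$ of \eqref{eq:nu} and a barrier $\psi$, we use the notation above with $w=h-\psi$. We also set $v=\partial_x\psi$, so that $u=v+q$, and
\[
E=\frac12\int_\R q^2\rho\,dx,\qquad G=G(v,q)=F(v+q)-F(v)-F'(v)q\geq0.
\]

\medskip

\begin{lemma}\label{lem:weighted}
There is $c_0>0$ such that, for every barrier with constant $B$ and every $\lambda\geq1$,
\begin{equation}\label{dE}
\frac{\dot E}{N}\leq-c_0\lambda\av{|q|^{p+2}}-\frac\lambda2\av{eq^2}-\frac\nu2\D+(C_B+\nu C_{B,\lambda})\av{1+|q|^p}
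\end{equation}
and
\begin{equation}\label{dN}
\big(1+\av{q^2}\big)\bigg|\frac{\dot N}{N}-\lambda\av{G-e}\bigg|\leq\frac\nu2\D+(C_B+\nu C_{B,\lambda})\av{1+|q|^p}.
\end{equation}
The constant $C_B$ does not depend on $\lambda$.
\end{lemma}

\begin{proof}
The function $w$ satisfies
\[
\partial_tw=-F'(v)q-G+e-\nu\A\psi-\nu\A w.
\]
Since $\lambda\av{F'(v)q}=\av{F''(v)\partial_xv}$, we find
\[
\frac{\dot N}{N}=-\lambda\av{\partial_tw}=\lambda\av{G-e}+\av{F''(v)\partial_xv}+\lambda\nu\av{\A\psi}+\lambda\nu\av{\A w}.
\]
Lemma \ref{lem:commutator} with $\eta=1/(2\lambda)$, together with $2m+2\leq p$, gives \eqref{dN}.

Next, $\dot E/N=\T(\partial_tw)$, where $\T(f)=\av{q\,\partial_xf-\frac\lambda2q^2f}$. Integration by parts gives
\[
\T(F'(v)q)=\tfrac12\av{F''(v)\,\partial_xv\,q^2}.
\]
Also $\T(e)=\av{q\,\partial_xe}-\frac\lambda2\av{eq^2}$ and $|\T(\A\psi)|\leq C_{B,\lambda}\av{1+q^2}$. By Lemma \ref{lem:commutator},
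\[
\T(\A w)\geq\tfrac12\D-C_\lambda\av{1+|q|^p}.
\]
It remains to treat $\T(G)$. Let $Q=qG(v,q)-\int_0^qG(v,s)\,ds$. Then
\[
q\,\partial_x[G]=\partial_x[Q]+\partial_xv\int_0^q\partial_vG(v,s)\,ds,
\]
and the last term is bounded by $C_B(1+|q|^p)$. Hence
\[
\T(G)\geq\lambda\av{J}-C_B\av{1+|q|^p},\qquad J=qQ-\tfrac12q^2G.
\]
By Taylor's formula,
\begin{equation}\label{coercive}
J=\frac{q^4}{2}\int_0^1\theta(1-\theta)F''(v+\theta q)\,d\theta.
\end{equation}
The inequality $|v+\theta q|\geq|q|/8$ holds on a subset of $[1/4,3/4]$ of measure at least $1/4$. Therefore $J\geq c_0|q|^{p+2}$, with $c_0$ independent of $v$. Collecting terms proves \eqref{dE}.
\end{proof}

The next lemma bounds the local energy by the oscillation of $h$ at the same instant. Nothing is assumed about the size of the solution at earlier times.

\medskip

\begin{lemma}\label{lem:local}
Let $h$ solve \eqref{eq:nu} on $[-1,0]$ and assume that $|h(x,0)-h(0,0)|\leq1+|x|$ for all $x$. Then
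\[
\int_{-1}^1u(x,0)^2\,dx\leq C_1,
\]
where $C_1$ depends only on $m$ and $P$.
\end{lemma}

\begin{proof}
Take $\lambda=1$ and $\psi=-2\sqrt{1+x^2}$, and let $z=E/N=\frac12\av{q^2}$. Then $\dot z=\dot E/N-z\dot N/N$. We apply \eqref{dE} and \eqref{dN}, and use $G\geq0$ and $|e|\leq C$. The terms containing $\D$ have a nonpositive sum, so
\[
\dot z\leq-c_0\av{|q|^{p+2}}+C\av{1+|q|^p}\leq-cz^2+C,
\]
by the inequalities of Young and Jensen. This Riccati inequality gives $z(0)\leq C$, regardless of the value of $z(-1)$.

We may assume that $h(0,0)=0$. At time $0$ we then have $\rho\leq e^{1-|x|}$ on $\R$ and $\rho\geq e^{-5}$ on $[-1,1]$. Thus $N(0)\leq C$ and $\int_{-1}^1q^2\,dx\leq C$. Since $|u|\leq|q|+2$, the proof is complete.
\end{proof}

Let
\[
\sigma=1-1/P,\qquad \Omega(s)=\max\{s^{1/2},s^{\sigma}\}\quad(s\geq0).
\]
Then $1/2\leq\gamma<\sigma<1$ and $\Omega(s)\leq1+s$.

\medskip

\begin{lemma}\label{lem:flat}
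There are $T_0\geq1$ and $\nu_0\in(0,1]$, depending only on $m$ and $P$, with the following property. Let $h$ solve \eqref{eq:nu} on $[-T_0-1,0]$ with $\nu\leq\nu_0$, and assume that
\begin{equation}\label{modulus}
|h(x,t)-h(y,t)|\leq\Omega(|x-y|)
\end{equation}
for all $x,y\in\R$ and all $t\in[-T_0-1,0]$. Then $h(x_1,0)-h(0,0)\leq1/2$ for $x_1=\pm1$.
\end{lemma}

\begin{proof}
Let $\Lambda(\xi)=\max_{|a|\leq1}(a\xi-F(a))$. This function is even and convex, with
\[
\Lambda(\xi)\geq|\xi|-1,\qquad|\Lambda'(\xi)|=\min\{1,|\xi|^{1/(p-1)}\}.
\]
For $|\xi|\leq1$ it equals $(1-1/p)|\xi|^{p/(p-1)}$, which is the maximum of $a\xi-F(a)$ over all $a\in\R$. Let $g=h(\cdot,-T_0)$, and let $y$ attain the minimum
\[
S=\min_{y'\in\R}\big\{g(y')+T_0\Lambda(y'/T_0)\big\}.
\]
Then $S\leq g(0)$, so $T_0\Lambda(y/T_0)\leq\Omega(|y|)$.

Put $\theta=4^{-P}/2$. If $|y|\geq\theta T_0$, convexity gives $T_0\Lambda(y/T_0)\geq|y|\Lambda(\theta)/\theta\geq\theta|y|/2$. As $\Omega$ is sublinear, we can fix $T_0\geq1/\theta$, depending only on $P$, so large that this is impossible. Thus $|y|\leq\theta T_0$, and $\xi=(x_1-y)/T_0$ satisfies $|\xi|\leq4^{-P}$. Since $|\Lambda'|\leq1/4$ on $[-4^{-P},4^{-P}]$, we obtain
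\begin{equation}\label{cost}
g(y)+T_0\Lambda(\xi)\leq S+1/4.
\end{equation}
We now compare both $h(x_1,0)$ and $h(0,0)$ with $S$. Let $\epsilon,\delta\in(0,1)$, and let $\zeta_\epsilon\geq0$ be a standard even mollifier supported in $[-\epsilon,\epsilon]$.

\emph{Upper bound.} Let $X(t)=x_1+\xi t$, so that $X(-T_0)=y$, and let
\[
\bar h(t)=\int\zeta_\epsilon(s)\,h(X(t)+s,t)\,ds.
\]
By \eqref{eq:nu} and \eqref{modulus},
\[
\frac{d\bar h}{dt}=\int\zeta_\epsilon\big(\xi u-F(u)\big)\,ds-\nu\int(\A\zeta_\epsilon)(s)\big[h(X+s,t)-h(X,t)\big]\,ds\leq\Lambda(\xi)+C_\epsilon\nu.
\]
Moreover $|\bar h(t)-h(X(t),t)|\leq\Omega(\epsilon)$. Integrating and using \eqref{cost} gives
\begin{equation}\label{upper}
h(x_1,0)\leq S+1/4+2\Omega(\epsilon)+C_\epsilon\nu T_0.
\end{equation}

\emph{Lower bound.} For $-T_0\leq t\leq0$ let
\[
\psi_0(x,t)=\min_{|a|\leq1}\big(ax-tF(a)\big),\qquad\psi(\cdot,t)=\zeta_\epsilon*\psi_0(\cdot,t).
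\]
Then $\psi_0(x,0)=-|x|$. For $t<0$ we have $\psi_0=-|t|\Lambda(x/|t|)$, which is a $C^1$ solution of $\partial_t\psi_0+F(\partial_x\psi_0)=0$ with $|\partial_x\psi_0|\leq1$. Hence $|\psi-\psi_0|\leq\epsilon$, and $\psi$ is a barrier on $[-T_0,0)$ with a constant $B$ that depends only on $\epsilon$. Its defect is nonnegative by Jensen's inequality.

Since $|v|\leq1$, we have $G\leq C(q^2+|q|^p)\leq\delta+C_\delta|q|^{p+2}$. Choose $K=K(\delta)\geq1$ with $c_0K\geq C_\delta+1$, and let $\mathcal F=N+KE$. Suppose that $\nu C_{B,\lambda}\leq1$. In \eqref{dE} and \eqref{dN} the terms containing $e$ have a favorable sign, and the terms containing $\D$ contribute $(1-K)\nu\D/2\leq0$. Therefore
\[
\frac{\dot{\mathcal F}}{N}\leq\lambda\delta-\lambda\av{|q|^{p+2}}+(K+1)(C_B+1)\av{1+|q|^p}\leq\lambda\delta+C_{\epsilon,\delta},
\]
where $C_{\epsilon,\delta}$ does not depend on $\lambda\geq1$. As $N\leq\mathcal F$ and $\mathcal F$ is continuous on $[-T_0,0]$,
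\begin{equation}\label{growth}
\mathcal F(0)\leq e^{(\lambda\delta+C_{\epsilon,\delta})T_0}\,\mathcal F(-T_0).
\end{equation}

At time $-T_0$ we have $w-S+\epsilon\geq0$ by the definition of $S$. We also have
\[
w-S+\epsilon\geq g(x)-g(0)+|x|-T_0\geq|x|/2-C.
\]
It follows that $\rho\leq Ce^{-\lambda(S-\epsilon)}e^{-|x|/2}$ for all $\lambda\geq1$. By translates of Lemma \ref{lem:local}, the integral of $q(\cdot,-T_0)^2$ over any unit interval is at most $C$. Hence
\[
\mathcal F(-T_0)\leq CKe^{-\lambda(S-\epsilon)}.
\]
At time $0$ we have $w\leq h(0,0)+\Omega(\epsilon)+2\epsilon$ on $[-\epsilon,\epsilon]$, so
\[
\mathcal F(0)\geq2\epsilon\,e^{-\lambda(h(0,0)+\Omega(\epsilon)+2\epsilon)}.
\]
Inserting these two bounds in \eqref{growth} and taking logarithms gives
\begin{equation}\label{lower}
h(0,0)\geq S-\Omega(\epsilon)-3\epsilon-\delta T_0-C'_{\epsilon,\delta}/\lambda.
\end{equation}

Finally, choose $\epsilon$ and $\delta$ small, then $\lambda$ large, and then $\nu_0$ small, so that $\nu_0C_{B,\lambda}\leq1$ and
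\[
3\Omega(\epsilon)+3\epsilon+\delta T_0+C'_{\epsilon,\delta}/\lambda+C_\epsilon\nu_0T_0\leq1/4.
\]
The lemma follows from \eqref{upper} and \eqref{lower}.
\end{proof}

The last lemma is the only one that requires $p$ to be close to $p_c$.

\medskip

\begin{lemma}\label{lem:liouville}
For every $M>0$ there is $R=R(m,M)\geq1$ with the following property. Let $p_c\leq p\leq p_c+1/R$ and $|\kappa|\leq1/R$, and let $h$ solve {\rm (gKS)} on $[-R,0]$. If
\[
\|u(t)\|_{L^\infty}\leq1\qquad\mbox{and}\qquad\int_{-R}^Ru(x,t)^2\,dx\leq M\qquad(-R\leq t\leq0),
\]
then $|u(0,0)|\leq1/2$.
\end{lemma}

\begin{proof}
If not, there is a counterexample $u_n$, with parameters $p_n$ and $\kappa_n$, for each $R=n$. Let $\Gamma_t$ be the kernel of $\exp(-t(-\partial_x^2)^m)$, which satisfies $\|\partial_x^j\Gamma_t\|_{L^1}\leq C_jt^{-j/(2m)}$. For $s<t$,
\[
u_n(t)=\Gamma_{t-s}*u_n(s)-\int_s^t\Big(\partial_x\Gamma_{t-\tau}*\frac{|u_n(\tau)|^{p_n}}{p_n}+\kappa_n\partial_x^2\Gamma_{t-\tau}*u_n(\tau)\Big)\,d\tau.
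\]
Since $|u_n|\leq1$ and $2<2m$, this formula bounds $u_n$ in a H\"older space on $\R\times[-n+1,0]$, uniformly in $n$. A subsequence therefore converges locally uniformly on $\R\times(-\infty,0]$. The limit $u$ satisfies the same integral equation with $p=p_c$ and $\kappa=0$, and
\[
|u|\leq1,\qquad\|u(t)\|_{L^2(\R)}^2\leq M,\qquad|u(0,0)|\geq1/2.
\]
For $0\leq k\leq2m$, Moser's inequality gives $\|F(u)\|_{H^k}\leq C\|u\|_{H^k}$, and the integral equation gains one derivative. By induction, $u$ is bounded in $H^{2m+1}(\R)$ uniformly in time. This justifies the identities below.

The energy identity gives $\int_{-\infty}^0\|\partial_x^mu\|_2^2\,dt\leq M/2$. By the Gagliardo-Nirenberg inequality,
\[
\|u\|_\infty^{4m}\leq C\|u\|_2^{4m-2}\|\partial_x^mu\|_2^2,
\]
so $\|u\|_\infty^{4m}$ is integrable on $(-\infty,0)$. Since $p_c-1=4m-2$,
\begin{align*}
\frac12\frac d{dt}\|\partial_xu\|_2^2+\|\partial_x^{m+1}u\|_2^2
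&=\int F'(u)\,\partial_xu\,\partial_x^2u\,dx\\
&\leq\|u\|_\infty^{4m-2}\|\partial_xu\|_2^{2-1/m}\|\partial_x^{m+1}u\|_2^{1/m}\\
&\leq\|\partial_x^{m+1}u\|_2^2+C\|u\|_\infty^{4m}\|\partial_xu\|_2^2.
\end{align*}
Gronwall's inequality yields $\|\partial_xu(0)\|_2\leq C_M\|\partial_xu(t)\|_2$ for every $t<0$. On the other hand, $\|\partial_xu\|_2\leq\|u\|_2^{1-1/m}\|\partial_x^mu\|_2^{1/m}$, and the right hand side tends to zero along a sequence of times $t\to-\infty$. Hence $u(\cdot,0)$ is a constant in $L^2(\R)$, and so it vanishes. This contradicts $|u(0,0)|\geq1/2$.
\end{proof}

\section{Proofs of Theorem \ref{thm:global} and Theorem \ref{thm:critical}}

The first proof uses Theorem \ref{thm:critical}, which is established independently afterwards.

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $C_0$ be the constant of Theorem \ref{thm:critical} for $P=p_c+1$, and let $R$ be given by Lemma \ref{lem:liouville} with $M=2C_0$. Both depend only on $m$. Since $\gamma\to1/2$ as $p\to p_c$, we can choose $p_*\in(p_c,\,p_c+1/R]$ such that
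\[
R^{2\gamma-1}\leq2\qquad\mbox{for }p_c\leq p<p_*.
\]

Let $p$ be in this range, and suppose that a solution has a finite maximal time $T$. Then there are points $(x_0,t_0)$ with $T/2\leq t_0<T$ at which
\[
U=|u(x_0,t_0)|=\max_{0\leq t\leq t_0}\|u(t)\|_{L^\infty}
\]
is as large as we please. Let $r=U^{-1/(1-\gamma)}$, and take $U$ so large that
\[
r\leq1,\qquad Rr\leq r_0,\qquad Rr^{2m}\leq T/2,\qquad r^{2m-2}\leq1/R.
\]
Define $\tilde h$ by \eqref{rescale} with $H=r^\gamma$, so that $\nu=1$. It solves (gKS) on $[-R,0]$ with a coefficient $\tilde\kappa$ satisfying $|\tilde\kappa|\leq1/R$. Its slope $\tilde u$ satisfies $|\tilde u|\leq1$ and $|\tilde u(0,0)|=1$. By \eqref{critical},
\[
\int_{-R}^R\tilde u^2\,dx=r^{1-2\gamma}\int_{x_0-Rr}^{x_0+Rr}u^2\,dx\leq C_0R^{2\gamma-1}\leq M
\]
at all times in $[-R,0]$. This contradicts Lemma \ref{lem:liouville}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
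By \eqref{energy} and periodicity, the spatial oscillation of $h$ is bounded on $[0,T)$ by some number $B_0$. Let $U_1$ be the maximum of $|u|$ over the time interval $[0,T/2]$. Take $T_0$ and $\nu_0$ from Lemma \ref{lem:flat}, and choose $r_1\in(0,1]$ with $(T_0+1)r_1^{2m}\leq T/2$. Define
\[
\omega(r)=K_0r^\gamma+Ar^\sigma,\qquad K_0=1/\nu_0,
\]
where $A$ is so large that $A>U_1^\sigma B_0^{1-\sigma}$ and $Ar_1^\sigma>B_0$. The constant $A$ depends on the solution, but $K_0$ does not. Because $1/2\leq\gamma<\sigma$,
\begin{equation}\label{ratio}
\omega(rs)\leq\omega(r)\,\Omega(s)\qquad(r,s>0).
\end{equation}

We claim that
\begin{equation}\label{claim}
|h(x,t)-h(y,t)|<\omega(|x-y|)\qquad\mbox{for all }x\neq y\mbox{ and }0\leq t<T.
\end{equation}
The choice of $A$ ensures this for $t\leq T/2$, and at all times for $|x-y|\geq r_1$. On a compact subinterval of $[0,T)$ it also holds for all sufficiently small $|x-y|$, since $u$ is bounded there and $\gamma<1$. The remaining pairs form a compact set modulo the period.

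So if \eqref{claim} fails, it does so at a first time $t_0>T/2$, and there are $x_0\in\R$, $r\in(0,r_1)$ and $x_1=\pm1$ such that
\[
h(x_0+rx_1,t_0)-h(x_0,t_0)=\omega(r).
\]
Define $\tilde h$ by \eqref{rescale} with $H=\omega(r)$. Then $\nu\leq K_0^{1-p}\leq\nu_0$, and $\tilde h$ is defined on $[-T_0-1,0]$ by the choice of $r_1$. By \eqref{ratio} and the minimality of $t_0$, it satisfies \eqref{modulus} on this interval. But $\tilde h(x_1,0)-\tilde h(0,0)=1$, which contradicts Lemma \ref{lem:flat}. This proves \eqref{claim}.

Now choose $r_0\leq r_1$ so small that $Ar^\sigma\leq r^\gamma$ and $2U_1^2r\leq r^{2\gamma-1}$ for $r\leq r_0$. For such $r$ we have $\omega(r)\leq(K_0+1)r^\gamma$, and the first bound in \eqref{critical} follows. The second bound is immediate for $t\leq T/2$.

For $t>T/2$, apply \eqref{rescale} at the point $(x,t)$ with $H=\omega(r)$. By \eqref{ratio} and \eqref{claim}, the rescaled solution satisfies the hypotheses of Lemma \ref{lem:local}. Therefore
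\[
\int_{x-r}^{x+r}u(y,t)^2\,dy\leq C_1\frac{\omega(r)^2}{r}\leq C_1(K_0+1)^2r^{2\gamma-1}.
\]
The theorem follows with $C_0=(1+C_1)(K_0+1)^2$.
\end{proof}

\begin{remark}
{\em
Theorem \ref{thm:critical} reduces the remaining exponents to a Liouville problem. Suppose that a solution blows up for some $p\geq p_*$. The rescaling in the proof of Theorem \ref{thm:global} and the compactness argument in Lemma \ref{lem:liouville} then produce a nonzero bounded mild solution of
\[
\partial_tu+\partial_xF(u)+(-1)^m\partial_x^{2m}u=0\qquad\mbox{in }\R\times(-\infty,0]
\]
which satisfies the second bound in \eqref{critical} for every $r>0$. We can exclude such solutions only when $p$ is near $p_c$. Note also that convexity is essential in \eqref{coercive}, so our arguments do not apply to the flux $|u|^{p-1}u$.
}
\end{remark}

\end{document}
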